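\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\ddr}{\partial_r}

\begin{document}

\title{Negatively curved ends from weighted frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Belegradek described a class of closed manifolds $B$ for which $\R\times B$ carries a complete metric of bounded negative curvature with one end of finite volume and one exponentially warped end. We give a short proof of his theorem in which one formula and one curvature estimate cover the entire class. The proof also applies to all circle bundles over closed nonpositively curved manifolds.
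\end{abstract}

\maketitle

\section{Introduction}

By work of Gromov and Schroeder~\cite{Gro-neg, BGS}, a complete open manifold of finite volume with sectional curvature $K$ in $[-1,0)$ is the interior of a compact manifold with boundary. It is not known which closed manifolds $B$ appear in such a boundary, but Ontaneda~\cite{Ont} reduced the construction of examples to a problem on $\R\times B$. Call a complete metric $g$ on $\R\times B$ an \emph{eventually warped cusp metric} if $(-\infty,0]\times B$ has finite volume, and there are $c>0$ and a metric $g_B$ on $B$ such that $g=dr^2+e^{2r}g_B$ for $r\ge c$. We quote his result in the form given in~\cite[Theorem 1.1]{FS}.

\begin{thm}[Ontaneda]\label{thm: ont}
Suppose that $B$ is a closed manifold with $\dim B\le 4$ or with trivial Whitehead group, and that $\R\times B$ has an eventually warped cusp metric of bounded negative curvature. Then $B\sqcup B$ is the boundary of a compact manifold whose interior has a complete finite volume metric with $K$ in $[-1,0)$.
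\end{thm}

Such metrics on $\R\times B$ are known for infranilmanifolds~\cite{BK, Ont}, for $Sol$ $3$-manifolds~\cite{Pha}, for certain graph manifolds~\cite{FS}, and for the class $\mathcal B$ of Belegradek~\cite{Bel}. This class is generated by the following closed manifolds of positive dimension:
\begin{itemize}
\item infranilmanifolds;
\item manifolds of $K\le 0$ with a local Euclidean de Rham factor;
\item circle bundles of type (K).
\end{itemize}
The permitted operations are products, disjoint unions, and multiplication by a closed manifold of $K\le 0$. A bundle of type (K) is an orientable circle bundle over a closed complex hyperbolic manifold, subject to conditions on its Euler class and on the holonomy of the base. We shall only use that the base has $K\le 0$.

The first assertion below is the main theorem of~\cite{Bel}, with the best possible lower curvature bound.

\begin{thm}\label{thm: main}
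For every $B\in\mathcal B$ and every $\e>0$, there is an eventually warped cusp metric on $\R\times B$ with $K$ in $[-1-\e,0)$. This remains true if all circle bundles over closed manifolds of $K\le 0$ are added to the generators of $\mathcal B$, and passing to the total space of a circle bundle is added to the operations.
\end{thm}

\begin{rmk}
In~\cite[Theorems 1.1(ii) and 1.2]{Bel} the curvature interval is printed as $[-1,0)$. This has to be read up to scaling, that is, as bounded negative curvature, which is the wording in the abstract of~\cite{Bel} and the condition in~\cite{FS}. Indeed, for $dr^2+e^{2r}g_B$ the planes tangent to $B$ have curvature $e^{-2r}K_{g_B}-1$, so $K\ge -1$ forces $K_{g_B}\ge 0$. As $B$ is aspherical, $g_B$ is then flat~\cite{CG}, which is impossible already for a Heisenberg nilmanifold. Thus $\e=0$ can be achieved exactly when $B$ has a flat metric $g_B$, in which case $dr^2+e^{2r}g_B$ works on all of $\R\times B$. In general, multiplying our metric by $1+\e$ puts its curvature in $[-1,0)$, and changes the warping factor to $e^{2r/\sqrt{1+\e}}$.
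\end{rmk}

The second assertion of Theorem~\ref{thm: main} answers affirmatively the question in~\cite[Section 18]{Bel-surv} about circle bundles over closed manifolds of $K<0$. Together with Theorem~\ref{thm: ont}, which we use nowhere else, it gives the following.

\begin{cor}
Let $B$ be a circle bundle over a closed manifold of $K\le 0$. If $\dim B\le 4$ or the Whitehead group of $B$ is trivial, then $B$ is a cross-section of an end of a complete finite volume manifold with $K$ in $[-1,0)$.
\end{cor}

The proof in~\cite{Bel} treats the three kinds of generators separately. It takes the cusp metrics for infranilmanifolds from~\cite{BK} and those for type (K) from~\cite{Bel-ch}, deforms each to be eventually warped, and proves a curvature inequality for products. None of these steps is needed here. We assign weights $w\in[0,1]$ to the directions in $B$, and scale a direction of weight $w$ by $f(r)^{1-w}e^{wr}$ for a single log-convex function $f$. Up to a small error, the result has the curvature of a multiply warped product. The curvature of that model may tend to zero as $r\to-\infty$, and the point is to choose $f$ so that the error tends to zero faster.

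Several ingredients are classical. Negative curvature from convex warping functions is due to Bishop and O'Neill~\cite{BO}. Scaling a nilpotent group along its lower central series goes back to Gromov~\cite{Gro-af}, and was applied to ends in~\cite{She, BK}. Collapse with nilpotent fibers over a nonpositively curved base is studied in~\cite{FY}. Ends in which the fibers shrink while the base does not appear in~\cite{Fuj, Bel-ch} and~\cite[Section 4]{Bel}, and slowly varying warping exponents in~\cite[Sections 5--6]{Bel}. Our metrics are simultaneously diagonalizable in the sense of~\cite{Bel}. What we add is the choice of warping functions and the estimate that handles all cases at once.

\section{Curvature formulas}

Let $Y_0,\dots,Y_n$ be a local orthonormal frame on a Riemannian manifold, with structure functions given by $[Y_i,Y_j]=\sum_k b_{ij}^kY_k$. We call the values of all $b_{ij}^k$ and $Y_l\,b_{ij}^k$ at a point the \emph{data} of the frame at that point.

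\begin{lem}\label{lem: frame}
Consider orthonormal frames near points of two Riemannian $(n+1)$-manifolds, and use them to identify the two tangent spaces. If their data at these points are bounded by $A$ and differ by at most $\eta$, then the sectional curvatures of corresponding planes differ by at most $C(n,A)\,\eta$.
\end{lem}

\begin{proof}
The Koszul formula gives $\Gamma_{ij}^k:=\langle\nabla_{Y_i}Y_j,Y_k\rangle=\frac12(b_{ij}^k-b_{jk}^i+b_{ki}^j)$, and
\[
\langle R(Y_i,Y_j)Y_k,Y_l\rangle=Y_i\Gamma_{jk}^l-Y_j\Gamma_{ik}^l
+\sum_q\left(\Gamma_{jk}^q\Gamma_{iq}^l-\Gamma_{ik}^q\Gamma_{jq}^l-b_{ij}^q\Gamma_{qk}^l\right).
\]
So the components of $R$ are universal polynomials in the data, and polynomials are Lipschitz on bounded sets.
\end{proof}

Our model is the multiply warped product
\begin{equation}\label{eq: model}
\bar g=dr^2+f(r)^2g_U+\sum_{i=1}^m h_i(r)^2dy_i^2\qquad\text{on }\R\times U\times\R^m,
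\end{equation}
where $(U,g_U)$ is a Riemannian manifold, possibly a point.

\begin{lem}\label{lem: model}
Suppose that the curvature of $U$ at $x$ lies in $[-\kappa,0]$, and that at $r$ each function $h\in\{f,h_1,\dots,h_m\}$ satisfies
\[
0<p\le(\ln h)'\le 1,\qquad 0\le(\ln h)''\le\eta .
\]
Then the curvature of $\bar g$ at $(r,x,y)$ lies in $[-1-\eta-\kappa f^{-2},\,-p^2]$.
\end{lem}

\begin{proof}
The level set of $r$ is the Riemannian product of a rescaled copy of $U$ and $m$ lines, so its intrinsic curvature at $(x,y)$ lies in $[-\kappa f^{-2},0]$. Its shape operator $S=\nabla\ddr$ acts on each factor as the corresponding scalar $(\ln h)'$. Let $X,Y$ be orthonormal and tangent to the level set.

The second fundamental form restricted to $\mathrm{span}\{X,Y\}$ has eigenvalues in $[p,1]$, hence determinant in $[p^2,1]$. By the Gauss equation, $K(X,Y)$ lies in the asserted interval. So does $K(X,\ddr)$, because $R(\,\cdot\,,\ddr)\ddr$ acts on each factor as the scalar $-h''/h=-(\ln h)''-((\ln h)')^2$. Finally, $S$ is parallel along the level set, so $\langle R(X,Y)X,\ddr\rangle=0$ by the Codazzi equation, and therefore
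\[
K(X,\cos\theta\,Y+\sin\theta\,\ddr)=\cos^2\theta\,K(X,Y)+\sin^2\theta\,K(X,\ddr).
\]
Every plane is of one of the forms just considered.
\end{proof}

\section{Weighted metrics}\label{sec: weighted}

In Sections~\ref{sec: weighted}--\ref{sec: circle} all closed manifolds are connected.

\begin{defn}\label{def: weighted}
A \emph{weighted metric} on a closed $n$-manifold $B$ is a Riemannian metric $\gamma$ together with an orthogonal splitting $TB=\bigoplus_w E_w$, indexed by finitely many real \emph{weights} $w\ge 0$, that has the following property. Each point has a neighborhood $W$ with an orthonormal frame $X_1,\dots,X_n$, where $X_i\in E_{w_i}$ and $[X_i,X_j]=\sum_k c_{ij}^kX_k$, such that:
\begin{itemize}
\item[(a)] There is a smooth map $\pi$ from $W$ to a manifold $U$ of $K\le 0$, possibly a point, such that the $X_i$ of weight zero form a lift of an orthonormal frame on $U$, and $d\pi(X_i)=0$ for the other $X_i$.
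\item[(b)] If $w_i,w_j,w_k$ are not all zero, then
\[
c_{ij}^k=0\ \text{ unless }\ w_k>w_i+w_j,\qquad
X_l\,c_{ij}^k=0\ \text{ unless }\ w_k>w_i+w_j+w_l .
\]
\end{itemize}
The weighted metric is \emph{collapsing} if $E_0\ne TB$.
\end{defn}

\begin{thm}\label{thm: weighted}
If $B$ has a collapsing weighted metric, then for every $\e>0$ there is an eventually warped cusp metric on $\R\times B$ with $K$ in $[-1-\e,0)$.
\end{thm}

\begin{proof}
Multiplying all weights by a positive constant, we may assume that they lie in $[0,1]$. Choose $\delta>0$ smaller than every positive number of the form $w_k-w_i-w_j$ or $w_k-w_i-w_j-w_l$.

\smallskip
\emph{The metric.} Fix a smooth nondecreasing function $p$ on $\R$ with $p(t)=e^t$ for $t\le -1$ and $p(t)=1$ for $t\ge 0$, and put $\varphi(t)=1+\int_{-\infty}^tp$. Let $L\ge\max\{1,2/\delta\}$ be a parameter, write $t=r/L$, and set
\[
f(r)=e^{L\varphi(t)},\qquad s(r)=\frac{e^r}{f(r)},\qquad
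g=dr^2+\sum_w (fs^w)^2\,\gamma|_{E_w}.
\]
Note that $f\ge e^L$.

The metric $g$ is complete because the function $r$ is proper and $1$-Lipschitz. For $r\ge 0$ we have $f=f(0)e^r$ and $s$ is constant, so $g$ has the form $dr^2+e^{2r}g_B$. For $r\le 0$ we have $f\le f(0)$ and $s\le e^r$, so the volume density $f^ns^{w_1+\dots+w_n}$ is integrable over $(-\infty,0]$, as $w_1+\dots+w_n>0$. Thus $g$ is an eventually warped cusp metric for every $L$.

We shall need to compare $s$ with $p=p(t)$. The function $t-\varphi(t)$ is nondecreasing and equals $-\varphi(0)\le -1$ for $t\ge 0$. It is also at most $t$. Hence $u:=e^{t-\varphi(t)}$ satisfies $u\le\min\{e^{-1},e^t\}\le p$. Since $s=u^L$, we get
\begin{equation}\label{eq: s}
s\le 1,\qquad s^\delta=u^{\delta L-2}\,u^2\le e^{2-\delta L}\,p^2 .
\end{equation}

\smallskip
\emph{The model.} Cover $B$ by finitely many compact sets, each contained in a neighborhood $W$ as in Definition~\ref{def: weighted}, and let $x$ be a point in one of these sets. Below, $C$ denotes various constants independent of $x$, $r$ and $L$. By compactness, the values of $c_{ij}^k$ and $X_l\,c_{ij}^k$ at $x$, and the curvature of $U$ at $\pi(x)$, are bounded by such a constant.

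Put $h_i=fs^{w_i}=f^{1-w_i}e^{w_ir}$ and $a_i=(\ln h_i)'$. Then $a_i=w_i+(1-w_i)p(r/L)$, and since $p'$ is nonnegative and bounded,
\begin{equation}\label{eq: a}
p\le a_i\le 1,\qquad 0\le a_i'\le C/L .
\end{equation}
The same bounds hold for $(\ln f)'$, which is the case of weight zero. Number the frame so that $w_i>0$ exactly for $i\le m$, and let $\bar g$ be the metric~\eqref{eq: model} defined by these $U,f,h_1,\dots,h_m$. Lemma~\ref{lem: model} shows that at $(r,\pi(x),0)$
\begin{equation}\label{eq: Kbar}
-1-C/L\le K_{\bar g}\le -p^2 .
\end{equation}

\smallskip
\emph{The comparison.} The fields $Y_0=\ddr$ and $Y_i=X_i/h_i$ form a $g$-orthonormal frame. For $i,j,k,l\ge 1$ we have $[Y_0,Y_i]=-a_iY_i$ and $[Y_i,Y_j]=\sum_{k\ge 1} b_{ij}^kY_k$, where
\begin{equation}\label{eq: b}
\begin{aligned}
b_{ij}^k&=f^{-1}s^{w_k-w_i-w_j}\,c_{ij}^k,\\
Y_0\,b_{ij}^k&=(a_k-a_i-a_j)\,b_{ij}^k,\\
Y_l\,b_{ij}^k&=f^{-2}s^{w_k-w_i-w_j-w_l}\,X_l\,c_{ij}^k .
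\end{aligned}
\end{equation}
On $U\times\R^m$ let $\bar X_i=\partial/\partial y_i$ for $i\le m$, and let $\bar X_{m+1},\dots,\bar X_n$ be the frame on $U$ given by (a). Then $\ddr$ and the $\bar X_i/h_i$ form a $\bar g$-orthonormal frame. It satisfies the same formulas, with the structure functions $\bar c_{ij}^k$ of the $\bar X_i$ in place of $c_{ij}^k$. We compare the data of the two frames at $(r,x)$ and $(r,\pi(x),0)$.

The data coming from brackets with $\ddr$ are $0$, $\pm a_i$ and $\pm a_i'$. They are the same for both frames, and are bounded by~\eqref{eq: a}.

If $w_i=w_j=w_k=0$, then (a) gives $c_{ij}^k=\bar c_{ij}^k\circ\pi$ and $X_l\,c_{ij}^k=(\bar X_l\,\bar c_{ij}^k)\circ\pi$, where both sides of the last equation vanish if $w_l>0$. So the quantities~\eqref{eq: b} are the same for both frames, and are bounded by $C$.

For any other triple $i,j,k$ we have $\bar c_{ij}^k=0$, so the quantities~\eqref{eq: b} vanish in the model. For $g$ they are at most $Cs^\delta$ in absolute value, because by (b) each power of $s$ in~\eqref{eq: b} with a nonzero coefficient has exponent at least $\delta$.

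By Lemma~\ref{lem: frame}, the curvatures of corresponding planes differ by at most $Cs^\delta$. Combining this with~\eqref{eq: s} and~\eqref{eq: Kbar} gives
\[
-1-C/L-Ce^{2-\delta L}\le K_g\le-\left(1-Ce^{2-\delta L}\right)p^2 .
\]
As $p>0$ everywhere, $K_g$ lies in $[-1-\e,0)$ once $L$ is large.
\end{proof}

\section{Products}\label{sec: products}

Given weighted metrics on $B_1$ and $B_2$, give $B_1\times B_2$ the product metric, and let $E_w$ be the sum of the two subbundles of weight $w$. Use the union of the two local frames and the map $\pi_1\times\pi_2$. Then (a) holds because $U_1\times U_2$ has $K\le 0$. Every nonzero structure function comes from one factor and is constant along the other, so (b) holds too. This weighted metric is collapsing if either of the given ones is.

\section{Nonpositively curved manifolds}\label{sec: npc}

Any metric of $K\le 0$ on a closed manifold $B$ is a weighted metric with $E_0=TB$: take $\pi$ to be the identity, and note that (b) is vacuous.

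If $B$ has a local Euclidean de Rham factor, then its universal cover is a Riemannian product $U\times\R^m$ with $m>0$, and the deck group preserves the two tangent distributions. Give them the weights $0$ and $1$, respectively. Use a local orthonormal frame on $U$, the coordinate fields on $\R^m$, and the projection onto $U$. Then (a) holds, and $c_{ij}^k=0$ unless all three weights are zero. So $B$ has a collapsing weighted metric.

\section{Infranilmanifolds}\label{sec: infra}

Let $B=\Gamma\backslash N$, where $N$ is a simply connected nilpotent Lie group of positive dimension, $F\le\mathrm{Aut}(N)$ is compact, and $\Gamma\le N\rtimes F$ is discrete, cocompact and torsion-free. Fix an $F$-invariant inner product on the Lie algebra $\mathfrak n$. Let $\mathfrak n=\mathfrak n_1\supset\mathfrak n_2\supset\cdots$ be the lower central series, and let $\mathfrak v_i$ be the orthogonal complement of $\mathfrak n_{i+1}$ in $\mathfrak n_i$. The resulting left-invariant metric and splitting of $TN$ are preserved by $N\rtimes F$, so they descend to $B$.

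Give $\mathfrak v_i$ the weight $2i-1$, use a left-invariant orthonormal frame adapted to the splitting, and let $U$ be a point. The structure functions are constant, and $[\mathfrak v_i,\mathfrak v_j]\subset\mathfrak n_{i+j}=\bigoplus_{k\ge i+j}\mathfrak v_k$. As $2k-1>(2i-1)+(2j-1)$ for $k\ge i+j$, condition (b) holds. So $B$ has a collapsing weighted metric.

\section{Circle bundles}\label{sec: circle}

Let $B\to M$ be a smooth circle bundle, where $M$ has a weighted metric with largest weight $w_{\max}$. Reduce the structure group to $O(2)$ and choose a connection. Lift the metric and the weights of $M$ to the horizontal subbundle. Make the fibers orthogonal to this subbundle and of length $2\pi$, and give them the weight $w_*=1+3w_{\max}$.

Over a small neighborhood $W\subset M$ as in Definition~\ref{def: weighted} the bundle is principal. Let $V$ be the unit field generating the circle action, and let $\tilde X_i$ be the horizontal lift of $X_i$. Then
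\[
[V,\tilde X_i]=0,\qquad [\tilde X_i,\tilde X_j]=\sum_k c_{ij}^k\tilde X_k+\Omega_{ij}V,
\]
where the functions $c_{ij}^k$ and $\Omega_{ij}$ are pulled back from $W$, and hence are annihilated by $V$. Condition (a) holds for the bundle projection followed by $\pi$. Condition (b) for the $c_{ij}^k$ is inherited from $M$. It holds for the $\Omega_{ij}$ because $w_*$ exceeds the sum of any three weights of $M$. So $B$ has a collapsing weighted metric.

\section{Proof of Theorem~\ref{thm: main}}

Consider the closed manifolds all of whose components have collapsing weighted metrics. By Sections~\ref{sec: npc}--\ref{sec: circle} they include the infranilmanifolds, the manifolds of $K\le 0$ with a local Euclidean de Rham factor, and all circle bundles over closed manifolds of $K\le 0$, in particular those of type (K). This collection is closed under disjoint unions. By Sections~\ref{sec: products}, \ref{sec: npc} and~\ref{sec: circle} it is also closed under products, multiplication by closed manifolds of $K\le 0$, and passing to circle bundles. Hence it contains $\mathcal B$, as well as the larger class in the second assertion of the theorem. Applying Theorem~\ref{thm: weighted} to each component finishes the proof.\qed

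\begin{thebibliography}{99}
\small

\bibitem{BGS} W.~Ballmann, M.~Gromov, and V.~Schroeder, \emph{Manifolds of nonpositive curvature}, Progress in Mathematics, vol.~61, Birkh\"auser, 1985.

\bibitem{Bel-ch} I.~Belegradek, \emph{Complex hyperbolic hyperplane complements}, Math. Ann. \textbf{353} (2012), 545--579.

\bibitem{Bel} I.~Belegradek, \emph{An assortment of negatively curved ends}, arXiv:1212.3828.

\bibitem{Bel-surv} I.~Belegradek, \emph{Topology of open nonpositively curved manifolds}, arXiv:1306.1256.

\bibitem{BK} I.~Belegradek and V.~Kapovitch, \emph{Pinching estimates for negatively curved manifolds with nilpotent fundamental groups}, Geom. Funct. Anal. \textbf{15} (2005), 929--938.

\bibitem{BO} R.~L. Bishop and B.~O'Neill, \emph{Manifolds of negative curvature}, Trans. Amer. Math. Soc. \textbf{145} (1969), 1--49.

\bibitem{CG} J.~Cheeger and D.~Gromoll, \emph{The splitting theorem for manifolds of nonnegative Ricci curvature}, J. Differential Geom. \textbf{6} (1971), 119--128.

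\bibitem{Fuj} K.~Fujiwara, \emph{A construction of negatively curved manifolds}, Proc. Japan Acad. Ser. A Math. Sci. \textbf{64} (1988), 352--355.

\bibitem{FS} K.~Fujiwara and T.~Shioya, \emph{Graph manifolds as ends of negatively curved Riemannian manifolds}, Geom. Topol. \textbf{24} (2020), 2035--2074.

\bibitem{FY} K.~Fukaya and T.~Yamaguchi, \emph{Almost nonpositively curved manifolds}, J. Differential Geom. \textbf{33} (1991), 67--90.

\bibitem{Gro-neg} M.~Gromov, \emph{Manifolds of negative curvature}, J. Differential Geom. \textbf{13} (1978), 223--230.

\bibitem{Gro-af} M.~Gromov, \emph{Almost flat manifolds}, J. Differential Geom. \textbf{13} (1978), 231--241.

\bibitem{Pha} T.~T. Nguyen Phan, \emph{Nil happens. What about Sol?}, arXiv:1207.1734.

\bibitem{Ont} P.~Ontaneda, \emph{Pinched smooth hyperbolization}, arXiv:1110.6374; see also \emph{Riemannian hyperbolization}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{131} (2020), 1--72.

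\bibitem{She} Z.~Shen, \emph{On complete Riemannian manifolds with collapsed ends}, Pacific J. Math. \textbf{163} (1994), 175--182.

\end{thebibliography}

\end{document}
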